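\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ok}{\bar{k}}
\newcommand{\oX}{\bar{X}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Kh}{\mathcal{K}}
\newcommand{\pro}{\mathrm{pro}\text{-}}
\newcommand{\Et}{\mathrm{Et}\,}
\newcommand{\Etk}{\mathrm{Et}_{/k}\,}
\newcommand{\hEt}{\hat{\mathrm{Et}}\,}
\newcommand{\Shv}{\mathrm{Sh}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\colim}{\operatorname*{colim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
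\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Galois actions on \'etale topological types without completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The \'etale topological type of an arbitrary scheme over a field is the homotopy orbit space of the Galois action on its geometric \'etale topological type, with no profinite completion and no truncation. For schemes of finite type over any field we also obtain a fibre sequence of pro-spaces, which was known after truncation. If the Galois group is infinite, the untruncated fibre sequence fails for some noetherian affine schemes, and its analogue for sheaves without hyperdescent fails for every variety of positive dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pro\Sh$ be the $\infty$-category of pro-spaces. Friedlander's \'etale topological type $\Et X$ of a scheme $X$ is an object of this category \cite{fried}. For every space $K$, the mapping space $\map(\Et X,K)$ is the space of sections of the constant \'etale hypersheaf $K$ on $X$, see \cite[Corollary 5.6]{hoyois}. We take this as the definition when $X$ is not locally noetherian. Fix a field $k$ with separable closure $\ok$ and put $G_k=\Gal(\ok/k)$. The letter $L$ will denote a finite Galois extension of $k$ in $\ok$, with group $G_L$. For a $k$-scheme $X$ with base changes $X_L$ and $\oX$, we study the sequence
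\begin{equation}\label{seq}
\Et \oX \longrightarrow \Et X \longrightarrow \Et k.
\end{equation}

Cox \cite{cox} described the \'etale homotopy type of a real variety as the homotopy orbit space of complex conjugation. Quick \cite[Theorem 1.1]{quick} extended this to geometrically connected varieties over any field. Writing $\hEt$ for the profinite completion of $\Et$, he proved that
$$(\lim_L \hEt X_L)\times_{G_k}EG_k\longrightarrow \hEt X$$
is a weak equivalence of profinite spaces. The limit stands in for $\hEt\oX$ to make the action continuous. Chough \cite[Theorem 5.1.26]{chough} generalized the profinite statement using the relative \'etale homotopy type of \cite{hs} and \cite{bs}; see also \cite{ce}. Schmidt and Stix \cite[proof of Proposition 2.3]{ss} showed that (\ref{seq}) becomes a fibre sequence after protruncation if $X$ is separated and of finite type. Haine, Holzschuh and Wolf \cite{hhw} proved this for all quasi-compact and quasi-separated (qcqs) schemes, over any zero-dimensional qcqs base. To our knowledge this is the strongest result on (\ref{seq}) in $\pro\Sh$. There is also a version in condensed spaces \cite{cond}, and fibration theorems over bases of higher dimension are proved in \cite{hss}.

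Protruncation replaces a pro-space by the system of its Postnikov sections. It preserves the maps to spaces with finitely many nonzero homotopy groups, but in general not the maps to the spaces which represent $K$-theory or cobordism. Our aim is to decide what is true for $\Et X$ itself. For profinite spaces, the orbit formula and the fibre sequence are equivalent. Without completion they turn out to have different ranges of validity.

Section 2 contains the general theory. We recall discrete $G_k$-spaces and their homotopy orbits, and we discuss convergence of Postnikov towers. The usual convergence arguments need a bound on the cohomological dimension of $k$. The main new tool, Proposition \ref{key}, needs none: on a $d$-dimensional variety over any field, every $(2d+1)$-connected sheaf of spaces acquires a section over a finite extension of $k$.

In Section 3 we apply this to Galois actions. The orbit formula holds with no hypothesis at all.

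\begin{theorem}\label{orbitintro}
Let $X$ be any scheme over any field $k$. There is a pro-object $\Etk X$ in discrete $G_k$-spaces, functorial in $X$, whose underlying pro-space is $\Et\oX$ and whose homotopy orbit space is $\Et X$.
\end{theorem}

The fibre sequence is more delicate.

\begin{theorem}\label{fibreintro}
Let $k$ be any field. Let $X$ be a $k$-scheme of finite type or, more generally, a qcqs $k$-scheme whose residue fields have bounded transcendence degree over $k$. Then $\Et\oX\to\lim_L\Et X_L$ is an equivalence, and {\rm(\ref{seq})} is a fibre sequence in $\pro\Sh$. It remains one if $\Et k$ is replaced by $BG_k=\lim_L BG_L$.
\end{theorem}

Quick's theorem follows by profinite completion. If $X$ is of finite type and $G_k$ has finite virtual cohomological dimension, his formula even holds literally before completion: the bar construction gives an equivalence $\Et\oX\times_{G_k}EG_k\simeq\Et X$, see Corollary \ref{borel}.

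One would like to remove the protruncation from \cite{hhw} for all qcqs schemes. One would also like to do so for the shape $\Pi X$ of the $\infty$-topos of \'etale sheaves without hyperdescent, which is the pro-space used in \cite{hhw} and has the same protruncation as $\Et X$. This concerns the sequence
\begin{equation}\label{seqcech}
\Pi\oX\longrightarrow \Pi X\longrightarrow \Pi k.
\end{equation}
If $G_k$ is finite, (\ref{seq}) and (\ref{seqcech}) are always fibre sequences. Over every other field, both hopes are false.

\begin{theorem}\label{counterintro}
Let $k$ be a field for which $G_k$ is infinite.\\
1. For $X=\Spec k(t_0,t_1,t_2,\ldots)$, the sequence {\rm(\ref{seq})} is not a fibre sequence.\\
2. For a nonempty $k$-scheme $X$ of finite type, {\rm(\ref{seqcech})} is a fibre sequence if and only if $\dim X=0$.
\end{theorem}

For the affine line over $\Q$, for instance, the untruncated fibre sequence is true for Friedlander's type and false for $\Pi$. The failure is detected by the Morava $K$-theories of all heights taken together.

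\section{Homotopy theory of \'etale sheaves and discrete $G$-spaces}

\subsection{Pro-spaces and shapes}
We use the language of \cite{htt}, and $\Sh$ denotes the $\infty$-category of spaces. For a presentable $\infty$-category $\mathcal C$, the category $\pro\mathcal C$ is opposite to the category of accessible left exact functors $\mathcal C\to\Sh$, see \cite[\S A.8.1]{sag}. So a map of pro-spaces is an equivalence if and only if it induces an equivalence on $\map(-,K)$ for every space $K$. The functor $\map(-,K)$ turns cofiltered limits into filtered colimits. Adjunctions prolong to pro-categories.

Let $\Shv^\circ(X)$ be the $\infty$-topos of \'etale sheaves of spaces on a scheme $X$, and let $\Shv(X)$ be its hypercompletion. Unless we say otherwise, a \emph{sheaf} is an object of $\Shv(X)$. Equivalences of sheaves are detected on the stalks at geometric points. For an $X$-scheme $Y$, we write $\Gamma(Y,\Fh)$ for the space of global sections of the pullback of $\Fh$ to $Y$. We denote a space and its constant sheaf by the same letter. Then
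$$\map(\Et X,K)=\Gamma(X,K),$$
and the same formula in $\Shv^\circ(X)$ defines $\Pi X$.

A map of sheaves is \emph{$n$-connective} if the homotopy fibres of its stalks are $(n-1)$-connected. A sheaf is $n$-connective if its map to the final object is. Thus a map is $0$-connective if and only if sections lift locally. For $n\geq1$, it is $n$-connective if and only if it is $0$-connective and its diagonal is $(n-1)$-connective \cite[Proposition 6.5.1.18]{htt}. The Postnikov section $\Fh\to\tau_{\leq n}\Fh$ is $(n+1)$-connective.

\subsection{Homotopy fixed points and homotopy orbits}
The $\infty$-category $\Sh_{G_k}:=\Shv(\Spec k)$ of \emph{discrete $G_k$-spaces} is presented by Goerss' model category of simplicial discrete $G_k$-sets \cite{goerss}. Let $s:\Spec\ok\to\Spec k$ be the base point. The underlying space of an object of $\Sh_{G_k}$ is given by $s^*$, and its homotopy fixed points by $(-)^{hG_k}=\Gamma(\Spec k,-)$. The \emph{homotopy orbit space} of $Y\in\pro\Sh_{G_k}$ is the pro-space defined by
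$$\map(Y_{hG_k},K)=\map(Y,K),$$
where $K$ carries the trivial action on the right. For a finite group this is the Borel construction, applied levelwise. The following definition is that of \cite{hs}, \cite{bs} and \cite{ce}, in the hypercomplete setting.

\begin{defn}\label{relative}
For $f:X\to\Spec k$, the relative \'etale type $\Etk X\in\pro\Sh_{G_k}$ is defined by $\map(\Etk X,\Fh)=\Gamma(X,f^*\Fh)$.
\end{defn}

\subsection{Postnikov towers}
The three lemmas of this subsection are standard. We include the proofs because the uniformity of the bounds matters.

\begin{lemma}\label{continuity}
Let $Y=\lim_iY_i$ be a cofiltered limit of qcqs schemes with affine transition maps, and let $\Fh$ be an $n$-truncated sheaf on some $Y_0$. Then the map $\colim_i\Gamma(Y_i,\Fh)\to\Gamma(Y,\Fh)$ is an equivalence.
\end{lemma}
\begin{proof}
Finitely presented \'etale $Y$-schemes, their morphisms and their coverings descend to some $Y_i$, essentially uniquely \cite[\S8 and 17.7.8]{ega}. Hence
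$$W_i\times_{Y_i}Y\mapsto\colim_j\Gamma(W_i\times_{Y_i}Y_j,\Fh)$$
is a presheaf on the finitely presented \'etale site of $Y$. For $n$-truncated spaces the sheaf condition involves only finite limits, so this presheaf satisfies it. Being truncated, it is hypercomplete. Its canonical map to the pullback of $\Fh$ is an equivalence on stalks.
\end{proof}

\begin{defn}
A left exact functor $\Phi:\Shv(Y)\to\Sh$ has \emph{amplitude $\leq N$} if it sends $N$-connective maps to maps which are surjective on $\pi_0$.
\end{defn}

\begin{lemma}\label{amplitude}
If $\Phi$ has finite amplitude, then $\Phi(\Fh)\simeq\lim_n\Phi(\tau_{\leq n}\Fh)$ for every $\Fh$. Hence a natural transformation between two functors of finite amplitude is an equivalence as soon as it is one on truncated sheaves.
\end{lemma}
\begin{proof}
Let $\Phi$ have amplitude $\leq N$. Since $\Phi$ preserves diagonals, induction on $m$ shows that it sends $(N+m)$-connective maps to $m$-connective maps. So the connectivity of $\Phi(\Fh)\to\Phi(\tau_{\leq n}\Fh)$ tends to infinity with $n$.
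\end{proof}

The next argument is the one of \cite[\S2, Theorem 1.37]{mv}; see also \cite[\S2]{mattis}.

\begin{lemma}\label{finitecd}
Let $Y$ be of finite type and of dimension $\leq d$ over a field of cohomological dimension $\leq e$. Put $c=2d+e+2$. Then every $c$-connective sheaf on $Y$ has a global section. In particular, $\Gamma(Y,-)$ has amplitude $\leq c$.
\end{lemma}
\begin{proof}
Let $V$ be \'etale and of finite type over $Y$. Torsion sheaves on $V$ have no cohomology above degree $2d+e+1$ by \cite[X, 4.3 and 5.1]{sga4}. Sheaves of $\Q$-vector spaces have none above degree $d$ by \cite[\S1.1]{cd}. For any abelian sheaf $M$, the kernel and cokernel of $M\to M\otimes\Q$ are torsion. Therefore $H^i(V,M)=0$ for $i>c$.

Let $\Fh$ be $c$-connective and $n\geq c$. Each fibre of
$$\Gamma(V,\tau_{\leq n}\Fh)\to\Gamma(V,\tau_{\leq n-1}\Fh)$$
is the space of sections of an $n$-gerbe on $V$, banded by some abelian sheaf $M$. It is nonempty because $H^{n+1}(V,M)=0$, and its homotopy groups are $H^{n-i}(V,M)$, see \cite[\S7.2.2]{htt}. So the map is $(n-c)$-connective. As $\tau_{\leq c-1}\Fh$ is final, the sheaf $\Fh'=\lim_n\tau_{\leq n}\Fh$ has a global section. Moreover, $\Fh'\to\tau_{\leq n}\Fh$ is $(n-c)$-connective on every $V$, hence on stalks. Thus $\Fh\to\Fh'$ is an equivalence on stalks, and so it is an equivalence. For the last claim, pull back a $c$-connective map along a section of its target.
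\end{proof}

\subsection{Homotopy dimension over an arbitrary field}
Say that a $k$-scheme is \emph{$d$-bounded} if it is qcqs and all its residue fields have transcendence degree $\leq d$ over $k$. Schemes of finite type and of dimension $\leq d$ are $d$-bounded. If $X$ is $d$-bounded, so are $X_L$ over $L$ and $\oX$ over $\ok$.

\begin{prop}\label{key}
Let $X$ be a $d$-bounded scheme over any field $k$. Every $(2d+2)$-connective sheaf $\Fh$ on $X$ has a section over $X_L$ for some $L$.
\end{prop}
\begin{proof}
Put $N=2d+2$. In characteristic zero we may assume $\sqrt{-1}\in k$. The sheaf $\Fh$ need not descend to a subfield of $k$. We will map an $N$-connective sheaf to it which does.

1. We construct finitely presented \'etale $X$-schemes $U_0,\ldots,U_N$, forming a truncated semi-simplicial object of $\Shv(X)_{/\Fh}$, such that all matching maps $U_n\to M_n$ are surjective. Here $M_0=X$, and $M_n$ is the scheme of maps $\partial\Delta^n\to U_\bullet$. It is a finite limit of the $U_i$ with $i<n$, so it is finitely presented and \'etale over $X$.

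Suppose that $U_0,\ldots,U_{n-1}$ are given, with $n\leq N$. Adding $U_n$ amounts to giving an object with a map to the matching object formed in the slice category \cite[\S A.2.9]{htt}. That matching object is
$$M_n\times_{\Fh^{\partial\Delta^n}}\Fh.$$
The stalks of $\Fh$ are $(N-1)$-connected, so the diagonal $\Fh\to\Fh^{\partial\Delta^n}$ is $0$-connective. Hence some finitely presented \'etale covering $U_n\to M_n$ lifts to the fibre product. This completes the construction and gives a map $\colim U_\bullet\to\Fh$.

2. By \cite[Theorem C.9]{tt}, $X$ is a cofiltered limit of $k$-schemes $X_i$ of finite type with affine transition maps. The finite diagram $U_\bullet$ and the surjectivity of its matching maps descend to some $X_i$. Replace $X_i$ by the schematic image of $X$. Its generic points then lie in the image of $X$, so $\dim X_i\leq d$. Now descend $X_i$ and the diagram to a finitely generated subfield $k_0\subset k$, which we take to contain $\sqrt{-1}$ in characteristic zero. We obtain a $k_0$-scheme $Y$ of finite type and of dimension $\leq d$, a $k_0$-morphism $X\to Y$, and a diagram $V_\bullet$ of \'etale $Y$-schemes with surjective matching maps which pulls back to $U_\bullet$. The field $k_0$ has finite cohomological dimension $e$ by \cite[II, \S4]{serre}.

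3. The sheaf $\Ah=\colim V_\bullet$ on $Y$ is $N$-connective. Indeed, each stalk is the realization of an $N$-dimensional semi-simplicial set in which every boundary $\partial\Delta^n$ with $n\leq N$ can be filled. Choose a vertex $v$. By induction on the dimension, choose for each simplex $z$ of dimension $<N$ a simplex $Cz$ with $d_0Cz=z$ and $d_{i+1}Cz=Cd_iz$, where $d_1Cz=v$ if $z$ is a vertex. This extends the inclusion of the $(N-1)$-skeleton over its cone, so the realization is $(N-1)$-connected.

4. Put $n=2d+e+2$, and let $\ok_0$ be the separable closure of $k_0$ in $\ok$. By Lemma \ref{finitecd} over $\ok_0$, the $N$-connective sheaf $\tau_{\leq n}\Ah$ has a section over $Y_{\ok_0}$. By Lemma \ref{continuity}, it has one over $Y_{L_0}$ for a finite Galois extension $L_0/k_0$. By Lemma \ref{finitecd} over $k_0$, this section lifts along the $(n+1)$-connective map $\Ah\to\tau_{\leq n}\Ah$. Pull the lift back to $X_L$ for $L=kL_0$. This gives a section of $\colim U_\bullet$, and hence of $\Fh$.
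\end{proof}

The point is that $e$ depends on $\Fh$, while $N$ does not.

\begin{theorem}\label{basechange}
Let $X$ be a $d$-bounded scheme over any field $k$. For every sheaf $\Fh$ on $X$, the following map is an equivalence:
$$\colim_L\Gamma(X_L,\Fh)\longrightarrow\Gamma(\oX,\Fh).$$
\end{theorem}
\begin{proof}
Both sides are left exact in $\Fh$. Pulling back a $(2d+2)$-connective map along a section of its target over $X_L$, respectively $\oX$, gives a $(2d+2)$-connective sheaf on that scheme. So Proposition \ref{key}, applied over $L$ and over $\ok$, shows that both sides have amplitude $\leq 2d+2$. They agree on truncated sheaves by Lemma \ref{continuity}. Now apply Lemma \ref{amplitude}.
\end{proof}

\section{Galois actions}

Let $f:X\to\Spec k$ be a scheme over $k$, with projections $p_L:X_L\to X$ and $p:\oX\to X$. We begin with a local statement which needs no finiteness assumption.

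\begin{lemma}\label{local}
For every sheaf $\Fh$ on $X$, the map $\colim_Lp_{L*}p_L^*\Fh\to p_*p^*\Fh$ is an equivalence.
\end{lemma}
\begin{proof}
Fix a geometric point $x$ of $X$, and let $V$ run through its affine \'etale neighbourhoods. The stalks of the two sides are
$$\Phi(\Fh)=\colim_V\colim_L\Gamma(V_L,\Fh)\qquad\text{and}\qquad\Psi(\Fh)=\colim_V\Gamma(\bar V,\Fh).$$
They agree on truncated sheaves by Lemma \ref{continuity}. By Lemma \ref{amplitude}, it suffices to show that both have amplitude $\leq0$. For $\Phi$ this is clear, since $\Phi(\Fh)$ is a filtered colimit of finite powers of $\Fh_x$.

Let $\Fh\to\Fh'$ be $0$-connective. A section of $\Fh'$ over $\bar V$ lifts to $\Fh$ over some affine \'etale covering $W\to\bar V$. This covering descends to a covering of some $V_L$. The base change to $L$ of the strict localization of $X$ at $x$ is a finite disjoint union of strictly local schemes, so the covering splits over it. It therefore splits over $V'_L$ for a smaller neighbourhood $V'$. The section then lifts over $\bar V'$, as required.
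\end{proof}

\begin{theorem}\label{orbit}
For every $k$-scheme $X$ there are natural equivalences of pro-spaces
$$\Et\oX\simeq s^*\Etk X\qquad\text{and}\qquad(\Etk X)_{hG_k}\simeq\Et X.$$
\end{theorem}
\begin{proof}
The second equivalence is immediate from the definitions. For the first, adjunction gives
$$\map(s^*\Etk X,K)=\map(\Etk X,s_*K)=\Gamma(X,f^*s_*K).$$
Pushforward along the finite \'etale map $s_L:\Spec L\to\Spec k$ commutes with base change, since locally it is a finite product. Applying Lemma \ref{local} to $\Spec k$ and to $X$, we see that the base change map is an equivalence
$$f^*s_*K\simeq\colim_Lf^*s_{L*}K\simeq\colim_Lp_{L*}K\simeq p_*K.$$
Finally, $\Gamma(X,p_*K)=\map(\Et\oX,K)$.
\end{proof}

This proves Theorem \ref{orbitintro}. The second equivalence is formal and well known, cf.\ \cite[\S4]{ce}. The content is the first one, which Harpaz and Schlank \cite[\S2]{hs} proved for the Postnikov towers of varieties. Since $s^*$ and $(-)_{hG_k}$ are left adjoints, the theorem passes to colimits. So it also holds for simplicial schemes, and for algebraic stacks if their types are defined by simplicial presentations.

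We turn to the fibre sequence.

\begin{lemma}\label{fibre}
For every $k$-scheme $X$, the fibres of $\Et X\to\Et k$ and of $\Et X\to BG_k$ are both $\lim_L\Et X_L$. Hence {\rm(\ref{seq})} is a fibre sequence if and only if
\begin{equation}\label{compare}
\colim_L\Gamma(X_L,K)\longrightarrow\Gamma(\oX,K)
\end{equation}
is an equivalence for every space $K$. The same holds for $\Pi$ and {\rm(\ref{seqcech})}, with sections taken in $\Shv^\circ$.
\end{lemma}
\begin{proof}
The argument is the same in both settings. Put $B=BG_L$. The torsor $X_L$ is classified by a section of the constant sheaf $B$, that is, by a map $\Et X\to B$. The fibre functor $\Sh_{/B}\to\Sh$ has a right adjoint $R$, where $RK$ is the Borel construction of the space of maps $G_L\to K$. Prolonging to $\pro(\Sh_{/B})\simeq(\pro\Sh)_{/B}$, we get
$$\map(\Et X\times_B\ast,K)\simeq\map_{/B}(\Et X,RK).$$
The right-hand side is the space of lifts of the classifying section to the constant sheaf $RK$. These are the sections of the twist of $\prod_{G_L}K$ by the torsor $X_L$. As $G_L$ is finite, that twist is $p_{L*}K$. Thus the natural map $\Et X_L\to\Et X\times_{BG_L}\ast$ is an equivalence. Passing to the limit gives $\lim_L\Et X_L\simeq\Et X\times_{BG_k}\ast$.

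For $X=\Spec k$, the source of (\ref{compare}) is the stalk of the constant sheaf $K$, which is $K$. So the fibre of $\Et k\to BG_k$ is $\Et\ok=\ast$. Therefore $\Et X\times_{BG_k}\ast\simeq\Et X\times_{\Et k}\Et\ok$.
\end{proof}

\begin{theorem}\label{fibreseq}
If $X$ is $d$-bounded for some $d$, then $\Et\oX\simeq\lim_L\Et X_L$, and $\Et\oX$ is the fibre of $\Et X\to\Et k$ and of $\Et X\to BG_k$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{basechange} to constant sheaves and use Lemma \ref{fibre}.
\end{proof}

This proves Theorem \ref{fibreintro}.

\begin{remark}
1. Profinite completion preserves pullbacks along maps between profinite spaces \cite{hhw}. Moreover, fibres and homotopy orbits give an equivalence between profinite spaces over $BG_k$ and profinite $G_k$-spaces \cite[Theorem E.6.5.1]{sag}. So Theorem \ref{fibreseq} recovers \cite[Theorem 1.1]{quick}.\\
2. If $G_k$ is finite, (\ref{compare}) is trivially an equivalence. If $G_k$ is infinite, quasi-compactness is needed even for finite coefficients. For $X=\coprod_L\Spec L$, a function $\oX\to\Z/2$ which is nonzero at exactly one point over each $\Spec L$ is fixed by no open subgroup. Theorem \ref{orbit} still applies to this $X$.\\
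3. We do not know whether, over an arbitrary field, $d$-boundedness can be weakened to a uniform bound on the cohomological dimension of the qcqs \'etale $\oX$-schemes.
\end{remark}

\subsection{Galois descent}
Theorem \ref{basechange} identifies the stalk of $f_*K$. This gives the following descent statement, which applies levelwise to any spectrum.

\begin{cor}
Let $X$ be $d$-bounded over any field $k$, and let $K$ be any space. Then $f_*K$ is a discrete $G_k$-space with underlying space $\map(\Et\oX,K)$ and with homotopy fixed point space $\map(\Et X,K)$.
\end{cor}

Next we compare with the bar construction. Let $\oX_\bullet$ be the \v Cech nerve of $\oX\to X$, so that $\oX_n\cong\oX\times G_k^n$. We regard profinite sets as pro-spaces.

\begin{cor}\label{borel}
Let $X$ be of finite type over $k$. Then $\Et\oX_n\simeq\Et\oX\times G_k^n$, so $\Et\oX_\bullet$ is the bar construction of an action of the profinite group $G_k$ on $\Et\oX$. Denote its colimit by $\Et\oX\times_{G_k}EG_k$. If $G_k$ has finite virtual cohomological dimension, then
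$$\Et\oX\times_{G_k}EG_k\longrightarrow\Et X$$
is an equivalence of pro-spaces.
\end{cor}
\begin{proof}
The schemes $\oX$ and $\oX_n$ are $(\dim X)$-bounded over $\ok$. By Proposition \ref{key}, the functors $\colim_L\Gamma(\oX\times G_L^n,-)$ and $\Gamma(\oX_n,-)$ have finite amplitude. So they agree by Lemmas \ref{continuity} and \ref{amplitude}. This gives the first claim.

For the second, we must show that $\Gamma(X,K)\to\Tot\Gamma(\oX_\bullet,K)$ is an equivalence. For every $L$ we have $\Gamma(X,K)\simeq\Tot\Gamma(X_L\times G_L^\bullet,K)$. If $K$ is truncated, these totalizations commute with the colimit over $L$, and Lemma \ref{continuity} gives the claim. It remains to see that both sides commute with the Postnikov limit of $K$. The target does so by Lemma \ref{amplitude}. For the source, choose $L$ of finite cohomological dimension, write $\Gamma(X,K)\simeq\Gamma(X_L,K)^{hG_L}$, and use Lemmas \ref{finitecd} and \ref{amplitude}.
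\end{proof}

\begin{remark}
The hypothesis on $G_k$ cannot be dropped here, which is why Theorem \ref{orbit} uses the intrinsic homotopy orbits. The example is modelled on \cite[\S2, Example 1.30]{mv}. Take $k=\C(t_1,t_2,\ldots)$, $X=\Spec k$ and $K=\prod_{n\geq1}K(\Z/2,n)$. Then $\pi_0\Tot\Gamma(\oX_\bullet,K)=\prod_nH^n(k,\Z/2)$. Every element of $\pi_0\Gamma(X,K)$ dies over a finite extension of $k$. The family of symbols $(t_{n+1})\cdots(t_{2n})$ does not, because a finite extension involves only finitely many of the variables.
\end{remark}

\subsection{Classes without open stabilizer}
We now prove Theorem \ref{counterintro}, and we assume from here on that $G_k$ is infinite. Fix nonzero elements $a_1,a_2,\ldots$ of $\ok$ whose degrees over $k$ tend to infinity.

We use sheaves of spectra on a scheme $Y$, in either $\Shv(Y)$ or $\Shv^\circ(Y)$. For a spectrum $E$, let $E^*(Y)$ be the graded group of homotopy classes of maps from the unit $\one$ to the constant sheaf $E$. Thus $E^0(Y)=\pi_0\Gamma(Y,\Omega^\infty E)$. For $W$ \'etale over $Y$, let $C(W)$ be the cofibre of $\Sigma^\infty_+W\to\one$. A class which vanishes on $W$ factors through $\one\to C(W)$.

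\begin{lemma}\label{sum}
Let $W_1,W_2,\ldots$ be surjective \'etale $\oX$-schemes. If we work in $\Shv^\circ$, assume that they are all equal. For $n\geq1$, let $E_n$ be a ring spectrum and let
$$\alpha_n=\delta_{n,1}\cdots\delta_{n,n}\beta_n\in E_n^{d_n}(\oX)$$
be a product in which $\delta_{n,i}$ vanishes on $W_i$. If no open subgroup of $G_k$ fixes all the $\alpha_n$, then {\rm(\ref{seq})}, respectively {\rm(\ref{seqcech})}, is not a fibre sequence.
\end{lemma}
\begin{proof}
Put $T_0=\one$ and $T_n=T_{n-1}\otimes C(W_n)$, with the evident maps $T_{n-1}\to T_n$. Then $\alpha_n$ factors as $\one\to T_n\to\Sigma^{d_n}E_n$. The map $T_{n-1}\to T_n$ is null on $W_n$, because $W_n\times_{\oX}W_n\to W_n$ has a section. It follows that $\colim_nT_n=0$. In $\Shv$ we check this on stalks. In $\Shv^\circ$ we check it on the common covering $W_n$.

The colimit is the cofibre of the endomorphism $1-\mathrm{shift}$ of $\bigoplus_{n\geq0}T_n$, so this endomorphism is an equivalence. Let $y:\one\to\bigoplus_nT_n$ be the inclusion of $T_0$ followed by $(1-\mathrm{shift})^{-1}$. By induction, the $n$th component of $y$ is the canonical map $\one\to T_n$.

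Put $E=\bigoplus_{n\geq1}\Sigma^{d_n}E_n$. The constant sheaf functor preserves sums, so $y$ yields a class $\alpha\in E^0(\oX)$ whose $n$th projection is $\alpha_n$. If $\alpha$ came from some $X_L$, then $\Gal(\ok/L)$ would fix every $\alpha_n$. Hence (\ref{compare}) is not surjective on $\pi_0$ for $K=\Omega^\infty E$, and Lemma \ref{fibre} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counterintro}, part 1]
Here $\oX$ is the spectrum of $F=\ok(t_0,t_1,\ldots)$. Fix a prime $\ell$ invertible in $k$ and a primitive $\ell$th root of unity $\zeta$. Each $u\in F^\times$ has a Kummer class $(u)\in H^1(F,\Z/\ell)$. Take $E_n=H\Z/\ell$, $W_i=\Spec F(t_i^{1/\ell})$ and
$$\alpha_n=(t_1)\cdots(t_n)(t_0-a_n).$$
Given $L$ containing $\zeta$, choose $n$ and $\tau\in\Gal(\ok/L)$ with $\tau a_n\neq a_n$. The iterated residue at $t_1=0,\ldots,t_n=0,\ t_0=a_n$ is $\pm1$ on $\alpha_n$ and $0$ on $\tau\alpha_n$. So $\tau\alpha_n\neq\alpha_n$, and we conclude by Lemma \ref{sum}.
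\end{proof}

\subsection{Sheaves without hyperdescent}
In this subsection all cohomology is taken in $\Shv^\circ$. Already for a field with Galois group $\Z_p$, this $\infty$-topos is not hypercomplete. This is Wieland's example \cite[Warning 7.2.2.31]{htt}, and the phenomenon is studied in depth in \cite[\S4]{cm}. We exploit it by means of Morava $K$-theory.

Let $K(r)$, for $r\geq1$, be the Morava $K$-theory of height $r$ at the prime $3$. We use two facts. First, $K(r)^*(B\Z/3^j)=K(r)^*[x]/(x^{3^{rj}})$, where $x$ is the Euler class of a faithful character and $[3](x)=v_rx^{3^r}$, see \cite[\S5]{hkr}. Second, the Tate spectrum $K(r)^{tH}$ vanishes for every finite group $H$ \cite{gs}. For a $K(r)$-module $M$ with $H$-action, $M^{tH}$ is a module over $K(r)^{tH}$, so $M^{hH}\simeq M_{hH}$. Hence $(-)^{hH}$ commutes with colimits of $K(r)$-modules.

\begin{lemma}\label{detect}
Let $F$ be a field with absolute Galois group $\Z_3$. The map $K(r)^*(B\Z/3)\to K(r)^*(\Spec F)$ defined by its cubic Galois extension is injective.
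\end{lemma}
\begin{proof}
For a finite continuous $\Z_3$-set $S$, put
$$\Kh(S)=\colim_j\map\bigl(\Sigma^\infty_+(S\times_{\Z/3^j}E\Z/3^j),K(r)\bigr),$$
where $\map$ is the mapping spectrum and $j$ is large. This presheaf sends disjoint unions to products. Each term of the colimit satisfies descent for the Galois coverings $\Z/3^{a+b}\to\Z/3^a$. So does $\Kh$, since homotopy fixed points commute with the colimit. Every covering sieve of an orbit is generated by such a map, so $\Kh$ is a sheaf. The map from the constant presheaf $K(r)$ to $\Kh$ therefore factors through the constant sheaf. By naturality of Galois descent, the resulting composite
$$K(r)^*(B\Z/3)\to K(r)^*(\Spec F)\to\colim_jK(r)^*(B\Z/3^j)$$
is inflation. At stage $j$ it sends $x$ to $[3^{j-1}](x)$, which is a unit times $x^{3^{r(j-1)}}$. So it is injective.
\end{proof}

Lemma \ref{detect} gives nonzero high powers of Euler classes at the generic point of a variety. The next lemma extends classes to the whole variety.

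\begin{lemma}\label{extend}
Let $Y$ be a noetherian scheme, $U\subset Y$ open, and $W\to Y$ \'etale of finite type. Assume that every point of $Y\setminus U$ lifts to a point of $W$ with the same residue field. Then there is $N\geq1$ with the following property. For every ring spectrum $E$ and every $\gamma\in E^*(U)$ which vanishes on $W_U$, the class $\gamma^N$ extends to a class on $Y$ which vanishes on $W$.
\end{lemma}
\begin{proof}
Suppose $U\neq Y$. Then $W$ has a section over a nonempty open subscheme $Z$ of the reduced complement of $U$. Put $U'=U\cup Z$. Let $V\subset W_{U'}$ be the open subscheme obtained by removing the points of $W_Z$ outside the section. Then $V\to U'$ is an isomorphism over $Z$. So $U$ and $V$ form an elementary Nisnevich square, and $U'$ is the pushout of $U\leftarrow V_U\to V$ in $\Shv^\circ(U')$, cf.\ \cite[\S3.1]{mv}.

By the Mayer--Vietoris sequence, there is $\gamma'\in E^*(U')$ which restricts to $\gamma$ on $U$ and to $0$ on $V$. The pushout property also says that $C(U)\otimes C(V)=0$, and this persists after base change to $W_{U'}$. There $\gamma'$ vanishes on the preimages of both $U$ and $V$, so its square is zero. Thus $(\gamma')^2$ extends $\gamma^2$ and vanishes on $W_{U'}$. Repeat with $U'$ in place of $U$. Since $Y$ is noetherian, we reach $Y$ after a number $m$ of steps which does not depend on $E$ or $\gamma$. Take $N=2^m$.
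\end{proof}

Our classes come from cubic coverings. For a regular function $h$ on a scheme $V$, put $P_h=T^3-T-h$. Let $D(h)\subset V$ be the open set where the discriminant $4-27h^2$ is invertible. Let $W(h)\to V$ be the \'etale scheme of simple roots of $P_h$. The orderings of the roots form an $S_3$-torsor over $D(h)$. We denote by
$$\gamma(h)\in K(r)^4(D(h))$$
the pullback of the Euler class of the two-dimensional irreducible complex representation of $S_3$. This class vanishes on $W(h)_{D(h)}$, because there the torsor reduces to $S_2$, which fixes a nonzero vector.

\begin{lemma}\label{cubic}
1. The map $W(h)\to V$ is surjective. A point at which $h$ vanishes, or which lies outside $D(h)$, lifts to $W(h)$ with the same residue field.\\
2. Let $F$ be a finitely generated extension of an algebraically closed field $\Omega$, let $g\in F\setminus\Omega$ and let $e\geq1$. There is an integer $b$ such that, for every extension $F'/F$ of degree $\leq e$, the polynomial $P_{\lambda g}$ has a root in $F'$ for at most $b$ elements $\lambda\in\Omega^\times$.
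\end{lemma}
\begin{proof}
1. A triple root $u$ would satisfy $3u=0$ and $3u^2=-1$, which is impossible. So there is always a simple root. If $h$ vanishes, $0$ is one. Outside $D(h)$ the simple root is unique. It is then separable and Galois invariant, hence rational.

2. Choose a normal projective model of $F$, and let $z$ be the number of prime divisors on which $g$ vanishes. On its normalization in $F'$ there are at most $ez$ such divisors. Let $t^3-t=\lambda g$ with $t\in F'$, and let $v$ be the valuation of a prime divisor. If $v(g)\leq0$, then $v(t)=v(g)/3$. If $v(g)>0$, then $v(t)$ is $0$ or $v(g)$. So there are at most $2^{ez}$ possibilities for the divisor of $t$. If roots $t$ and $t'$ for $\lambda$ and $\lambda'$ have the same divisor, then $t'=\mu t$ with $\mu\in\Omega^\times$. As $t$ is transcendental over $\Omega$, we get $\mu^3=\mu=\lambda'/\lambda$, so $\lambda'=\pm\lambda$. Take $b=2^{ez+1}$.
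\end{proof}

\begin{proof}[Proof of Theorem \ref{counterintro}, part 2]
Universal homeomorphisms do not change \'etale sites. So we may assume that $k$ is perfect and $X$ is reduced. If $\dim X=0$, then $X_L$ is a finite disjoint union of copies of $\Spec L$ for large $L$. In this case (\ref{compare}) is an equivalence, as it is for $\Spec k$. Now let $Y=\oX$ have an irreducible component $Y'$ of positive dimension, with generic point $\eta$ and function field $F$.

1. \emph{Choice of coverings.} Choose affine open neighbourhoods $Y_1,\ldots,Y_m$ of $\eta$ in $Y$ which cover $Y'$. Choose an open neighbourhood $U_0$ of $\eta$ contained in $Y'$ and in all $Y_i$. Let $g_i\in\mathcal O(Y_i)$ vanish on $Y_i\setminus U_0$ and have nonconstant image in $F$. By Lemma \ref{cubic}, we can successively choose multiples $h_i=\lambda_ig_i$, with $\lambda_i\in\ok^\times$, such that $P_{h_i}$ has no root in the splitting field of $P_{h_1}\cdots P_{h_{i-1}}$ over $F$. All these cubics are separable over $F$. Let $M$ be the splitting field of their product. Put
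$$U=U_0\cap\bigcap_iD(h_i),\qquad W=(Y\setminus Y')\sqcup\coprod_iW(h_i),\qquad\gamma=\prod_i\gamma(h_i).$$
Then $\eta\in U$, the map $W\to Y$ is \'etale and surjective, and $\gamma\in K(r)^*(U)$ vanishes on $W_U$. A point of $Y\setminus U$ lies outside $Y'$, or is a zero of some $h_i$, or lies in some $Y_i\setminus D(h_i)$. In each case it lifts to $W$ with the same residue field, by Lemma \ref{cubic}.

2. \emph{Global classes.} By Lemma \ref{extend}, there is $N$, independent of $r$, such that $\gamma^N$ extends to a class $\delta\in K(r)^*(Y)$ which vanishes on $W$. The lemma also applies to $U\cap D(a_ng_1)$ and $W\sqcup W(a_ng_1)$. So there is $N_n\geq1$, independent of $r$, such that $(\gamma\cdot\gamma(a_ng_1))^{N_n}$ extends to a class $\beta_n\in K(r)^*(Y)$. Put $e_n=m(nN+N_n)+N_n$, and choose $r_n$ with $3^{r_n}>2e_n$. With $r=r_n$, define
$$\alpha_n=\delta^n\beta_n\in K(r_n)^{4e_n}(Y).$$
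Its restriction to $\Spec F$ is a product of $e_n$ Euler classes, namely
\begin{equation}\label{generic}
\gamma^{\,nN+N_n}\,\gamma(a_ng_1)^{N_n}.
\end{equation}
By Lemma \ref{sum}, it suffices to show that no $\Gal(\ok/L)$ fixes all $\alpha_n$. We may enlarge $L$ so that this group fixes $\eta$ and the elements $g_i,h_i\in F$.

3. \emph{Choice of a conjugate.} Let $b$ be the bound of Lemma \ref{cubic} for $g_1$ and $e=6[M:F]$. For large $n$, the cubic $P_{a_ng_1}$ has no root in $M$, and $a_n$ has more than $b$ conjugates over $L$. Fix such an $n$. There is then $\tau\in\Gal(\ok/L)$ such that, with $a'=\tau a_n$, the cubic $P_{a'g_1}$ has no root in the splitting field of $P_{a_ng_1}$ over $M$. The restriction of $\tau\alpha_n$ to $\Spec F$ is (\ref{generic}) with $a'$ in place of $a_n$.

Each of the $m+2$ cubics
$$P_{h_1},\ \ldots,\ P_{h_m},\ P_{a_ng_1},\ P_{a'g_1}$$
is irreducible over the splitting field of its predecessors. We claim that some automorphism $\sigma$ of their joint splitting field over $F$ acts as a $3$-cycle on the roots of each of the first $m+1$ cubics, and trivially on the roots of the last. We construct it one cubic at a time. Lift the automorphism found so far to the next splitting field and square it. It still acts by $3$-cycles on the earlier roots, and it acts through $A_3$ on the new ones. The Galois group of this step is transitive on the new roots, so it contains $A_3$. We can therefore adjust the action on the new roots as we wish.

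4. \emph{Detection.} Lift $\sigma$ to the absolute Galois group of $F$, and take the $3$-Sylow subgroup of the closed subgroup which the lift generates. It maps onto $\langle\sigma\rangle\cong\Z/3$. It is isomorphic to $\Z_3$, because absolute Galois groups have no elements of order $3$. Let $F_\sigma$ be its fixed field.

Over $F_\sigma$, the torsor of $P_{a'g_1}$ is trivial. So $\gamma(a'g_1)$, and hence $\tau\alpha_n$, vanishes on $F_\sigma$. The other $m+1$ torsors are induced from the cubic Galois extension of $F_\sigma$ along embeddings $\Z/3\to S_3$. The two-dimensional representation restricts to the sum of the two nontrivial characters of $\Z/3$. Its Euler class $x\cdot[-1](x)$ is a unit times $x^2$. Thus $\alpha_n$ restricts on $F_\sigma$ to the image of a unit times $x^{2e_n}\in K(r_n)^*(B\Z/3)$. This is nonzero by Lemma \ref{detect}, since $2e_n<3^{r_n}$. Hence $\tau\alpha_n\neq\alpha_n$.
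\end{proof}

\end{document}
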